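\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kap}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rs}{\mathring R}
\newcommand{\Gs}{\mathring G}
\newcommand{\result}[2]{\par\medskip\noindent{\bf (#1)}\ {\it #2}\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Vortex gravitational fields and asymptotically flat\\[5pt]
wormholes of arbitrary topology without exotic matter}

\begin{quote}\small
We consider stationary space-times of general relativity with a strong vortex
gravitational field. An explicit analytic metric is found which describes a
geodesically complete traversable wormhole with a spherical throat and two
asymptotically flat regions. It has no horizons, thin shells or NUT charge,
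and it satisfies the dominant and strong energy conditions at every point. Its
source can be a suitably chosen sigma model with a positive-definite kinetic
term. It is further shown that complete stationary space-times obeying both
conditions exist on any closed orientable 3-manifold with finitely many points
removed. Their ends are exactly Schwarzschild, with arbitrarily prescribed real
masses, and can in particular be exactly flat. The wormholes joining different
asymptotic regions contain closed timelike curves, and it is proved that this
is unavoidable.
\end{quote}

Krechet and Sadovnikov \cite{KS} have shown that the vortex of a stationary
gravitational field acts in the Einstein equations like phantom matter and can
hold open a wormhole filled with an ordinary fluid. Their rotating wormholes
are infinite cylinders and have no flat asymptotic regions. We will remove both
restrictions. Consider the general stationary metric on $\mathbb R\times\Sigma$,
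\begin{equation}\label{metric}
  ds^2=N^2(dt+A)^2-h ,
\end{equation}
where $N>0$ is a function, $A$ is a 1-form and $h$ is a Riemannian metric, all
smooth and globally defined on a connected oriented 3-manifold $\Sigma$. We put
$c=G=1$, $\kap=8\pi$, and write the Einstein equations as
$G_{ik}\equiv R_{ik}-\frac12Rg_{ik}=\kap T_{ik}$. All vector operations refer to
$h$, which is also used to identify vectors with 1-forms. The vortex $\omega$
and the associated current $j$ are
\begin{equation}\label{vortex}
  \omega=\tfrac12N\curl A,\qquad j=N^{-2}\curl(N^2\omega).
\end{equation}

Let $E_\alpha$ ($\alpha=1,2,3$) be an orthonormal frame of $h$. In the tetrad
$e_0=N^{-1}\partial_t$, $e_\alpha=E_\alpha-A(E_\alpha)\partial_t$, the standard
expressions for the Ricci tensor of a stationary field \cite[\S95]{LL} read
\begin{equation}\label{ricci}
  R_{00}=\Rs_{00}+2\omega^2,\qquad R_{0\alpha}=-j_\alpha,\qquad
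  R_{\alpha\beta}=\Rs_{\alpha\beta}
     +2(\omega^2\delta_{\alpha\beta}-\omega_\alpha\omega_\beta).
\end{equation}
A circle marks quantities belonging to the static metric $N^2dt^2-h$, so that
$\Rs_{00}=\Delta N/N$, $\Rs_{0\alpha}=0$ and
$\Rs_{\alpha\beta}={}^{(3)}\!R_{\alpha\beta}-\nabla_\alpha\nabla_\beta N/N$.
It follows that
\begin{equation}\label{einstein}
  \kap T_{00}=\Gs_{00}+3\omega^2,\qquad \kap T_{0\alpha}=-j_\alpha,\qquad
  \kap T_{\alpha\beta}=\Gs_{\alpha\beta}
     +\omega^2\delta_{\alpha\beta}-2\omega_\alpha\omega_\beta .
\end{equation}
The terms quadratic in $\omega$, taken with the opposite sign, form the
effective energy-momentum tensor of the vortex used for cylindrical
wormholes in \cite{BKL,BK}.

Every future causal vector is a positive multiple of some $v=e_0+n$ with
spatial $n$, $|n|\le1$. The dominant energy condition (DEC) means that
$T(v,\tilde v)\ge0$ for any two such vectors, and the strong one (SEC) that
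$R(v,v)\ge0$. The weak and null conditions (WEC, NEC) follow from the DEC. Let
$\sigma$ be a function on $\Sigma$, of any sign, such that
\[
  \Gs(v,\tilde v)\ge\sigma,\qquad \Rs(v,v)\ge\sigma
\]
for all these $v,\tilde v$. The matrix
$\omega^2\delta_{\alpha\beta}-2\omega_\alpha\omega_\beta$ has the eigenvalues
$\pm\omega^2$, and $\omega^2\delta_{\alpha\beta}-\omega_\alpha\omega_\beta$ is
nonnegative. By (\ref{ricci}) and (\ref{einstein}), both $\kap T(v,\tilde v)$
and $R(v,v)$ are then at least $2\omega^2-2|j|+\sigma$. Hence all four energy
conditions hold wherever
\begin{equation}\label{crit}
  2\omega^2-2|j|+\sigma\ge0 .
\end{equation}

Under $A\to\lambda A$ the three terms in (\ref{crit}) scale as $\lambda^2$,
$\lambda$ and $1$, so a vortex without zeros dominates on any compact set when
$\lambda$ is large. This mechanism is due to Nardmann \cite{Nardmann}, who used
nonintegrable spacelike distributions to obtain the DEC and SEC on compact
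subsets of very general Lorentzian manifolds. That theorem gives no control of
the metric at infinity, and infinity is where the difficulty with wormholes
lies. The Einstein--Maxwell wormholes of \cite{CGG} carry a NUT charge and are
only locally asymptotically flat, and their Misner strings violate the NEC
\cite{CG}. The regular sigma-model wormholes of \cite{ACZ} are asymptotically
NUT--AdS, and the charged-shell wormhole of \cite{SA} has singularities. All
these space-times also contain closed timelike curves (CTCs). The spinor
wormholes proposed in \cite{BKR} rely on a violation of the NEC by the Dirac
field (see \cite{Weinbaum} for their present status). The cylindrical model of
\cite{BK}, with two flat regions, will be discussed near the end of this paper.

We first note two properties of every metric (\ref{metric}) in which $h$ is
complete and $N$ is bounded below by a positive constant. Along a geodesic
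$(t,\gamma)$, the quantities $E=N^2(\dot t+A(\dot\gamma))$ and
$E^2/N^2-|\dot\gamma|^2$ are conserved, so $|\dot\gamma|$ is bounded. On a
finite interval of the affine parameter, $\gamma$ therefore stays in a compact
set, $\dot t$ is bounded, and the geodesic can be continued. Thus the
space-time is geodesically complete. Secondly, any path in $\Sigma$ becomes a
future timelike curve if $t$ grows along it fast enough. So every event can
send signals to, and receive them from, every asymptotic region, and there are
no horizons. These remarks apply to all metrics constructed below.

Let now
\begin{equation}\label{sph}
  h=dx^2+r^2(x)\,d\Omega^2,\qquad d\Omega^2=d\theta^2+\sin^2\theta\,d\varphi^2,
  \qquad N=N(x).
\end{equation}
We denote by $[u_1,u_2,u_3]$ the vector field whose orthonormal components
along $x,\theta,\varphi$ are $u_1(x)\cos\theta$, $u_2(x)\sin\theta$,
$u_3(x)\sin\theta$. Such fields are regular on the axis, and, with a prime for
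$d/dx$,
\begin{equation}\label{curl}
  \curl[u_1,u_2,u_3]=r^{-1}\big[\,2u_3,\ -(ru_3)',\ u_1+(ru_2)'\,\big].
\end{equation}
In flat space the dipole $A=(2J/r)\sin^2\theta\,d\varphi$ has $j=0$ and
$\omega\ne0$, so it satisfies (\ref{crit}) for any $J$. When it is continued
through a throat, its vortex vanishes on the equator of the throat. This zero
can be removed by adding a radial component to $A$, which leads to the metric
\begin{equation}\label{wh}
\begin{aligned}
  &ds^2=\Big(dt+\frac{2J}{r}\sin^2\theta\,d\varphi
        +\frac{2Ja^2}{r^4}\cos\theta\,dx\Big)^2-dx^2-r^2d\Omega^2,\\
  &r=(x^4+a^4)^{1/4},\qquad -\infty<x<\infty ,
\end{aligned}
\end{equation}
with constants $a,J>0$. It is analytic on $\mathbb R^2\times S^2$. The sphere
$x=0$ is a throat of radius $a$ in the spatial metric $h$, which is the notion
of throat used in \cite{KS}.

To verify (\ref{crit}), take $a$ as the unit of length and put $y=x^2/r^2$, so
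that $0\le y<1$. Then
\[
  r^{-4}=1-y^2,\qquad r'^2=y^3,\qquad r''=\frac{3y}{r^5},\qquad
  1-r'^2=\frac{k}{r^4},\qquad k\equiv1+\frac{y^2}{1+y}\in[1,\tfrac32].
\]
Here $N=1$ and $A=2J[r^{-4},0,r^{-2}]$. Applying (\ref{curl}) twice, we find
\begin{equation}\label{omj}
  \omega=\frac{J}{r^3}\Big[2,\ r',\ \frac1{r^2}\Big],\qquad
  j=\frac{J}{r^6}\Big[2,\ 4r',\ \frac{2k+3y}{r^2}\Big].
\end{equation}
On $[0,1]$ the minimum of $1-y^2+y^3$ is $23/27$, and
$(2k+3y)^2r^{-4}\le9(1+y)^3(1-y)\le243/16<16$. Consequently,
\begin{equation}\label{bounds}
  \omega^2=\frac{J^2}{r^6}\big(4\cos^2\theta+(1-y^2+y^3)\sin^2\theta\big)
  \ge\frac{23}{27}\,\frac{J^2}{r^6},\qquad
  |j|\le\frac{\sqrt{32}\,J}{r^6}<\frac{6J}{r^6}.
\end{equation}
The sectional curvatures of $h$ are $-r''/r=-3y/r^6$ and
$(1-r'^2)/r^2=k/r^6$, whence
\begin{equation}\label{static}
\begin{aligned}
  \Rs_{ik}&=r^{-6}\diag(0,\ -6y,\ k-3y,\ k-3y),\\
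  \Gs_{ik}&=r^{-6}\diag(k-6y,\ -k,\ 3y,\ 3y).
\end{aligned}
\end{equation}
We have $r^6\Rs(v,v)\ge-6$ and
$r^6\Gs(v,\tilde v)\ge k-6y-\max(k,3y)\ge-8$, so we may take $\sigma=-8/r^6$.
As a result,
\begin{equation}\label{final}
  2\omega^2-2|j|+\sigma\ \ge\ \frac1{r^6}\Big(\frac{46}{27}J^2-12J-8\Big)>0
  \qquad\text{for } J\ge8 .
\end{equation}

As $x\to\pm\infty$, the metric (\ref{wh}) becomes
$dt^2+(4J/r)\sin^2\theta\,dt\,d\varphi-dr^2-r^2d\Omega^2$, up to terms whose
Cartesian components are $O(r^{-4})$. Each end is therefore asymptotically flat
in all directions, with zero mass, zero NUT charge and angular momentum of
magnitude $J$. The surface $\theta=0$ consists of fixed points of the rotations
and is totally geodesic. Its metric is $d\tilde t^{\,2}-dx^2$, where
$d\tilde t=dt+2Ja^2r^{-4}dx$. Light and free particles sent along the axis thus
pass from either infinity to the other. We have obtained the following result.

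\result{A}{For $J\ge8a^2$, the metric (\ref{wh}) describes an analytic,
geodesically complete, traversable wormhole without horizons, with a compact
throat and two asymptotically flat ends. It satisfies the DEC and the SEC at
every point.}

The far field of (\ref{wh}) agrees, to leading order, with that of Bonnor's
rotating dust cloud \cite{Bonnor}, which also combines positive density with
zero mass. In that solution the balance is ascribed to a central singularity of
negative mass. No singularity is present here. Note also that integration by
parts in (\ref{vortex}) gives $\int N^2\,j\cdot A\,dV=2\int N\omega^2dV$ for
fields with this falloff. The current $j$ thus cannot vanish identically, as it
does in the comoving description adopted in \cite{KS}.

Let us now show that neither the symmetry nor the topology of this example is
essential. We say that a static metric $N^2dt^2-h$ has {\it Schwarzschild ends}
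if the complement of a compact subset of $\Sigma$ is a finite nonempty union of
disjoint regions $\{r>r_0\}\times S^2$, in each of which
\begin{equation}\label{schw}
  N^2=C^2W,\qquad h=\frac{dr^2}{W}+r^2d\Omega^2,\qquad W=1-\frac{2m}{r}.
\end{equation}
The constants $C>0$, $m\in\mathbb R$ and $r_0>\max(0,2m)$ may depend on the end.
Nothing is assumed about the curvature in the compact part. In each end we take
the Lense--Thirring form
\begin{equation}\label{LT}
  B=\frac{\sin^2\theta\,d\varphi}{r-2m}=\Big[0,\ 0,\ \frac1{r^2W}\Big].
\end{equation}
Since $r'=\sqrt W$, Eq.~(\ref{curl}) gives
\begin{equation}\label{LT2}
  N^3\curl B=C^3r^{-3}\big[2\sqrt W,\ 1,\ 0\big]\ne0,\qquad
  \curl(N^3\curl B)=0 .
\end{equation}
So for $A=\lambda B$ we have $j=0$ and may take $\sigma=0$. In the ends,
(\ref{crit}) then holds for every $\lambda$.

We need to continue the forms (\ref{LT}) from large $r$ to all of $\Sigma$ in
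such a way that $dB$ vanishes nowhere. In each end introduce the inverted
coordinates
\[
  (\xi_1,\xi_2,\xi_3)=\sqrt{\frac{2}{r-2m}}\,
  (\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\ \cos\theta).
\]
Adding the point $\xi=0$ to every end turns $\Sigma$ into a closed orientable
manifold $X$. In these coordinates the dipole becomes a uniform field:
\begin{equation}\label{uniform}
  B=\tfrac12(\xi_1d\xi_2-\xi_2d\xi_1),\qquad dB=d\xi_1\wedge d\xi_2 .
\end{equation}
We use three classical facts.
\begin{itemize}
\item[(i)] Every closed orientable 3-manifold carries a contact form, that is,
a 1-form $\zeta$ with $\zeta\wedge d\zeta\ne0$ everywhere (Martinet's theorem
\cite{Martinet,Geiges}).
\item[(ii)] Each point is the origin of a chart $\eta$ in which
$d\zeta=d\eta_1\wedge d\eta_2$ (Darboux's theorem \cite{Geiges}).
\item[(iii)] Any two embeddings of a finite disjoint union of closed 3-balls
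into a connected oriented 3-manifold, which induce the same orientation on each
ball, differ by a diffeomorphism of the manifold (the disc theorem
\cite[Ch.~8]{Hirsch}).
\end{itemize}
Choose a contact form $\zeta$ on $X$ and a chart $\eta$ as in (ii) at each added
point. Reversing $\eta_3$ if necessary, we give this chart the same orientation
as $\xi$. By (iii), there is a diffeomorphism of $X$ which, near each added
point, sends the point with coordinates $\xi$ to the point with coordinates
$\eta=\xi$. Replacing $\zeta$ by its pullback, we obtain
$d\zeta=d\xi_1\wedge d\xi_2$ in small balls around the added points. By
(\ref{uniform}), $\zeta-B=d\psi$ in these balls. Cut the functions $\psi$ off
inside the balls, leaving them unchanged near the centres, and define
$B=\zeta-d\psi$ on the whole of $\Sigma$. This form coincides with (\ref{LT}) at
large $r$, and $dB=d\zeta$ has no zeros.

Let $K\subset\Sigma$ be a compact set outside which (\ref{schw}) and (\ref{LT})
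hold, and let $\omega_B$, $j_B$ be the fields (\ref{vortex}) for $A=B$. On $K$
we can take $\sigma$ to be a constant $\sigma_K$. For $A=\lambda B$, the
left-hand side of (\ref{crit}) on $K$ is at least
\[
  2\lambda^2\min_K\omega_B^2-2\lambda\max_K|j_B|+\sigma_K ,
\]
which is positive for large $\lambda$ because $\min_K\omega_B^2>0$. Thus
rotation alone, with no change of the spatial metric or of the redshift
function, removes all exotic matter.

\result{B}{For every static metric $N^2dt^2-h$ with Schwarzschild ends there is
a 1-form $B$, equal to (\ref{LT}) near each infinity, such that the metric
$N^2(dt+\lambda B)^2-h$ satisfies the DEC and the SEC everywhere for all
sufficiently large $\lambda$. This metric is geodesically complete, has no
horizons, and is asymptotically flat with the same masses as the static one.}

The matter in these space-times extends to infinity, with a density of order
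$r^{-6}$. We will now cut it off by a distant, slowly counter-rotating thick
shell. Fix $\lambda$ as in (B), one of the ends, and a number $\eps>0$. Let
$w(z)$ be a smooth function with $w=0$ for $z\le1$, $w=1$ for $z\ge4$, and
$dw/dz>0$ for $1<z<4$. For a large radius $b$, lying beyond $K$, we replace the
static metric at $r\ge b$ by
\begin{equation}\label{shell}
  h=\frac{dr^2}{1-2\mu/r}+r^2d\Omega^2,\qquad
  \frac{d\ln N}{dr}=\frac{\mu}{r(r-2\mu)},\qquad \mu(r)=m+\eps\,w(r/b),
\end{equation}
keeping the value $N(b)$. The resulting metric is smooth, and at $r\ge4b$ it has
the form (\ref{schw}) with mass $m+\eps$. As in Einstein's cluster
\cite{Einstein}, the radial pressure vanishes:
\begin{equation}\label{shellT}
\begin{aligned}
  &\Gs_{ik}=\diag(\rho,0,p,p),\qquad
   \Rs_{ik}=\tfrac12\diag(\rho+2p,\ \rho-2p,\ \rho,\ \rho),\\
  &\rho=\frac2{r^2}\frac{d\mu}{dr}\ge0,\qquad p=\frac{\mu\rho}{2(r-2\mu)} .
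\end{aligned}
\end{equation}
For large $b$ we have $|p|\le\rho/4$, whatever the sign of $\mu$, and we may take
$\sigma=\rho/4\ge0$.

For $A=f(x)\sin^2\theta\,d\varphi$, Eqs.~(\ref{vortex}) and (\ref{curl}) give
\begin{equation}\label{jf}
  j=\frac1{N^2r}\Big[0,\ 0,\ \frac{N^3f}{r^2}-\frac12(N^3f')'\Big].
\end{equation}
Let $f_0$ be the solution of the linear equation $(N^3f_0')'=2N^3f_0/r^2$ which
continues the function $1/(r-2m)$ to $r\ge b$. We put
$f=\lambda\chi(r/b)f_0$, where $\chi$ is a fixed smooth function with $\chi=1$
for $z\le2$ and $\chi=0$ for $z\ge3$. Then $j=0$ for $b\le r\le2b$ and for
$r\ge3b$, so (\ref{crit}) holds there.

It remains to consider $2b\le r\le3b$. As $b\to\infty$, the functions $N$ and
$1-2\mu/r$ of the variable $z=r/b$ tend to the constants $C$ and $1$, together
with their derivatives, uniformly on $[1,3]$. Hence $F(z)=bf_0$ obeys a linear
equation whose coefficients tend to those of $d^2F/dz^2=2F/z^2$, and its initial
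data at $z=1$ tend to $F=1$, $dF/dz=-1$. It follows that $F$ and its first two
derivatives are bounded on $[1,3]$ uniformly in $b$. From (\ref{jf}) and
(\ref{shellT}) we obtain
\begin{equation}\label{orders}
  |j|\le\frac{C_1\lambda}{b^4},\qquad
  \sigma\ge\frac{\eps}{18\,b^3}\,\min_{2\le z\le3}\frac{dw}{dz}
  \qquad(2b\le r\le3b),
\end{equation}
with $C_1$ independent of $b$. Since $\lambda$ and $\eps$ were fixed beforehand,
(\ref{crit}) holds for large $b$.

This can be done in each end. To arrive at given masses $M_i$, we begin with the
metrics (\ref{schw}) of masses $M_i-\eps$, continue $N$ and $h$ over the rest of
$\Sigma$ by a partition of unity, apply (B), and add the shells. This proves our
main result.

\result{C}{Let $\Sigma$ be any closed connected orientable 3-manifold with
$q\ge1$ points removed, and let $M_1,\dots,M_q$ be any real numbers. Then
$\mathbb R\times\Sigma$ carries a smooth, stationary, geodesically complete
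metric without horizons which satisfies the DEC and the SEC everywhere and which,
outside a spatially compact set, is exactly the Schwarzschild vacuum metric of
mass $M_i$ in the $i$th end. Any two ends are joined by timelike curves in both
directions.}

For example, let $\Sigma=\mathbb R\times S^2$ and $M_1=M_2=0$, with the same $C$
and $b$ in both ends. The two exteriors are then exactly flat and have the same
constant $N$. They can be pasted into one Minkowski space in place of two
disjoint balls. We obtain a wormhole whose mouths are at rest, arbitrarily far
apart, in a single flat universe, with no struts between them.

So far $T_{ik}$ has been defined by the Einstein equations. For the metrics (A)
and (B) it can also be derived from a Lagrangian without phantom fields. We use
the known device of identifying four scalar fields $\phi^I$ with the coordinates
and reading the target metric off the Ricci tensor \cite{Vasilic}. In general
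that target metric is indefinite, and the point here is to make it positive. Let
\begin{equation}\label{lagr}
\begin{aligned}
  &2\kap L=-R+\mathcal G_{IK}(\phi)\,\partial_i\phi^I\partial^i\phi^K
     -2V(\phi)-\frac\delta4\,\mathcal F_{ik}\mathcal F^{ik},\\
  &\mathcal F_{ik}=H_{IK}(\phi)\,\partial_i\phi^I\partial_k\phi^K ,
\end{aligned}
\end{equation}
where $H$ is a 2-form on the target space and $\delta$ is $0$ or $1$. The
Einstein equations are
\begin{equation}\label{sigmaeq}
  R_{ik}=\mathcal G_{IK}\,\partial_i\phi^I\partial_k\phi^K-Vg_{ik}
     +\delta\,Q_{ik},\qquad
  Q_{ik}=\tfrac18g_{ik}\mathcal F_{lm}\mathcal F^{lm}
     -\tfrac12\mathcal F_{il}\mathcal F_k{}^{l}.
\end{equation}
Take a copy of $\mathbb R\times\Sigma$ as the target and let $\phi$ be the
identity map. From the given metric (\ref{metric}) define the fixed target
tensors
\[
  H=N\,dA,\qquad V=-(1-\delta)\,\omega^2,\qquad
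  \mathcal G_{ik}=R_{ik}+Vg_{ik}-\delta\,Q_{ik}.
\]
Then (\ref{sigmaeq}) holds. By general covariance, $\nabla^iT_{ik}$ equals, up to
sign, the Euler--Lagrange expressions of the fields $\phi^I$ contracted with
$\partial_k\phi^I$. This matrix is invertible, so the Bianchi identity implies
the scalar field equations as well.

In a tetrad with $e_3$ along $\omega$ we have $Q_{ik}=\omega^2\diag(1,1,1,-1)$.
By (\ref{ricci}), the part of $\mathcal G_{ik}$ quadratic in the vortex is
$\omega^2\diag(1,\,3-2\delta,\,3-2\delta,\,1)$. Therefore $\mathcal G$ is
positive-definite if
\begin{equation}\label{posdef}
  \omega^2>|j|+\|\Rs\| ,
\end{equation}
where $\|\Rs\|$ is the operator norm of the matrix of tetrad components. In (B)
this holds for large $\lambda$, for the same reason as (\ref{crit}). For the
metric (\ref{wh}) with $a=1$ it follows from (\ref{bounds}) and (\ref{static}),
since $\frac{23}{27}J^2>6J+6$ for $J\ge8$.

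Thus the wormhole (A) is an exact solution with four minimally coupled scalar
fields of positive kinetic energy. For $\delta=0$ they form a sigma model with a
bounded negative potential. For $\delta=1$ there is no potential, and the model
is of Faddeev--Skyrme type. Its energy-momentum tensor is at each point a sum of
massless scalar tensors and a tensor of Maxwell form, so it obeys the DEC and the
SEC for {\it all} field configurations. The target geometry is fitted to the
solution, and we do not claim that it describes any known substance.

The results (A)--(C) do not contradict the topological censorship theorem
\cite{FSW}, which assumes global hyperbolicity, or the positive energy theorem
\cite{SY,Witten}, which assumes a complete asymptotically flat spacelike slice.
Indeed, in (\ref{wh}) the circles of constant $t,x,\theta$ are timelike where
$r^2<2J\sin\theta$. For $r^2>2J$ we have $g^{tt}=1-|A|^2>0$, so every CTC must
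visit the region $r^2\le2J$, although it may begin at any event.

Let us prove that CTCs cannot be avoided. We adapt the focusing argument of
\cite{Penrose,FSW}, with stationarity taking the place of global hyperbolicity.
Let the metric (\ref{metric}) satisfy the NEC, with $h$ complete and $N$ bounded
between positive constants. Let $\Sigma$ have at least two ends, one of which is
asymptotically flat: after a rescaling of $t$, $g_{ik}-\eta_{ik}=O(r^{-1})$ and
$\partial g_{ik}=O(r^{-2})$ there. We measure lengths with the complete metric
$\hat h=h/N^2$ and put, for a path $\gamma$ in $\Sigma$,
\[
  \ell(\gamma)=\operatorname{length}(\gamma)-\int_\gamma A .
\]
The increments of $t$ along future timelike curves over $\gamma$ are exactly the
numbers greater than $\ell(\gamma)$. Suppose there are no CTCs. Then $\ell\ge0$
on all loops.

In the flat end choose a sphere $S=\{r=b\}$ so large that $|A|_{\hat h}\le1/2$
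for $r\ge b$ and that the spacelike surface $S_0=\{t=0\}\times S$ has negative
expansion along its ingoing future null normals. Let $\tau(P)$ be the infimum of
$\ell$ over paths from $S$ to $P$. Each such path can be closed by a return path
on which $\ell$ is bounded in terms of $P$ alone, so $\tau$ is finite. It is
also continuous, $\tau\le0$ on $S$, and $t>\tau$ throughout the chronological
future of $S_0$.

Let the points $P_\nu$ go to infinity in another end, and choose unit-speed paths
$\gamma_\nu$ from $S$ to $P_\nu$ with $\ell(\gamma_\nu)\le\tau(P_\nu)+1/\nu$.
Their initial segments are also almost minimizing:
\begin{equation}\label{almost}
  \tau(\gamma_\nu(s))\ \le\ s-\int_0^sA(\dot\gamma_\nu)\,ds\ \le\
  \tau(\gamma_\nu(s))+1/\nu .
\end{equation}
Their lengths tend to infinity. By the Arzel\`a--Ascoli theorem, a subsequence
converges locally uniformly to a Lipschitz path $\gamma:[0,\infty)\to\Sigma$ of
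speed at most 1. The derivatives converge weakly, so (\ref{almost}) gives
$\tau(\gamma(s))=s-\int_0^sA(\dot\gamma)\,ds$. The curve
$\Gamma(s)=(\tau(\gamma(s)),\gamma(s))$ thus starts on $S_0$, is future causal,
and never enters the chronological future of $S_0$. Such a curve is a null
geodesic orthogonal to $S_0$ and free of focal points \cite[Sec.~4.5]{HE}. Its
affine parameter is proportional to $\int N^2ds$ and is unbounded.

Suppose that $\Gamma$ is outgoing. Then for a small $s_0>0$ the point
$\gamma(s_0)$ lies at $r>b$, and $\tau(\gamma(s_0))\ge s_0/2$. For large $\nu$
the path $\gamma_\nu$ must return to $S$ after $s_0$, and $\ell$ does not
decrease until it first does so. At that moment $\ell\ge s_0/2-o(1)$, whereas
(\ref{almost}) requires $\ell\le1/\nu$. So $\Gamma$ is ingoing and has negative
initial expansion. The Raychaudhuri equation and the NEC now produce a focal
point at a finite affine parameter, which is a contradiction. We have proved the
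following.

\result{D}{Let the metric (\ref{metric}) have complete $h$ and $N$ bounded
between positive constants, and let it join an asymptotically flat end to any
other end. If it satisfies the NEC, it contains closed timelike curves.}

Cylindrical symmetry does not offer a way round this conclusion. Bronnikov and
Krechet \cite{BK} joined a rotating cylindrical throat to two flat regions by
thin shells, and reported that the WEC holds and that CTCs are absent. However,
a metric of their class with spacelike $\varphi$-circles can be written as
\[
  ds^2=U^2dt^2-dx^2-r^2(d\varphi-\varpi\,dt)^2-Z^2dz^2 ,
\]
where $U,r,Z>0$ and $\varpi$ depend on $x$. The null geodesics orthogonal to the
cylinders of constant $t,x$ have the affine parameter $u=\int U\,dx$, zero twist
and expansion $d\ln(rZ)/du$. The NEC therefore gives $d^2\sqrt{rZ}/du^2\le0$
away from the shells. By the junction conditions \cite{Israel}, the jump of
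$d\ln(rZ)/dx$ at a shell equals $-\kap$ times the surface energy density seen by
an observer moving orthogonally to $t=\rm const$. Under the WEC this jump is
nonpositive. Hence $\sqrt{rZ}$ is a concave function of $u$ and cannot grow
towards both flat regions, so the two reported properties are incompatible. The
discrepancy arises in Eqs.~(32)--(38) of the arXiv version of \cite{BK}. There
the eigenvalues of the surface tensor are computed from its covariant triad
components $S_{(mn)}$ instead of the mixed ones. This yields the condition
$S_{(00)}+S_{(33)}\ge0$, while the NEC requires
$S_{(00)}+S_{(33)}\ge2|S_{(03)}|$.

In summary, a vortex gravitational field can replace exotic matter in a regular
wormhole of finite size in asymptotically flat space. The spatial topology and
the masses seen from outside can be chosen freely, and the exterior can be an
exact vacuum. The price is the presence of closed timelike curves, and by (D) it
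must be paid by every stationary wormhole of this class that joins different
ends and obeys the NEC. The stability of these configurations, and whether they
can be built from a matter model given in advance, remain open questions.

\end{document}
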